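\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lt}[1]{\langle #1\rangle}

\begin{document}
\title{Brlek-Reutenauer equality without closure under reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Brlek-Reutenauer equality $2D(\uu)=\sum_{n\ge0}T_\uu(n)$ expresses the palindromic defect of an infinite word through its factor and palindromic complexities. It is known to hold when the language of $\uu$ is closed under reversal. We prove a form of the equality which is valid for every infinite word, and also for every finite group of symmetries. For words with finite defect, we show that the two sides of the original equality differ by the number of initial letters one must delete to get a recurrent word. We then construct a recurrent binary word with infinite defect for which $T_\uu$ vanishes identically. This answers in the negative a question of Bucci, De Luca, Glen, and Zamboni and a question of Balkov\'a, Pelantov\'a, and Starosta. Finally, we determine all pairs of values that the two sides can take.
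\end{abstract}

\maketitle

\section{Introduction}

A finite word $w$ has at most $|w|+1$ distinct palindromic factors, as Droubay, Justin, and Pirillo observed in~\cite{DrJuPi}. The number of palindromes missing from this bound is the defect $D(w)$, and words with zero defect are called rich. Brlek, Hamel, Nivat, and Reutenauer~\cite{BHNR} carried the defect over to infinite words. Another measure of the lack of palindromes in an infinite word $\uu$ is
$$
T_\uu(n)=\CC_\uu(n+1)-\CC_\uu(n)+2-\PP_\uu(n+1)-\PP_\uu(n),
$$
where $\CC_\uu$ is the factor complexity and $\PP_\uu$ the palindromic complexity. For languages closed under reversal, $T_\uu$ is non-negative by a result of Bal\'a\v zi, Mas\'akov\'a, and Pelantov\'a~\cite{BaMaPe}. Under the same assumption, Bucci, De Luca, Glen, and Zamboni~\cite{BuLuGlZa} proved that $T_\uu$ vanishes identically if and only if $\uu$ is rich.

Brlek and Reutenauer~\cite{BrRe} conjectured that closure under reversal implies
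\begin{equation}\label{BR}
2D(\uu)=\sum_{n=0}^{+\infty}T_\uu(n),
\end{equation}
and they settled the periodic case. Balkov\'a, Pelantov\'a, and Starosta proved the conjecture for uniformly recurrent words in~\cite{BaPeSt11}, and in full in~\cite{BaPeSt13}.

Much less is known once closure under reversal is dropped. Section~5 of~\cite{BaPeSt11} asks which infinite words satisfy~\eqref{BR} and notes that $ab^\omega$ does not. Problem~1 of that paper asks whether~\eqref{BR} holds for recurrent words which contain infinitely many palindromes and whose language is not closed under reversal. Earlier, the authors of~\cite{BuLuGlZa} had asked whether recurrence can replace closure under reversal in their characterization of rich words. We know of no previous answer to either question.

In this paper we prove that \emph{every} infinite word satisfies
$$
D(\uu)=\sum_{n=0}^{+\infty}\bigl(r_\uu(n+1)-r_\uu(n)+1-\PP_\uu(n+1)\bigr),
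$$
where $r_\uu$ is the reflection complexity of Allouche, Campbell, Li, Shallit, and Stipulanti~\cite{ACLSS}. For languages closed under reversal, this is~\eqref{BR} term by term. The proof is bijective, does not use~\cite{BaPeSt13}, and also applies to the $G$-defect of Pelantov\'a and Starosta~\cite{PeSt14} (Section~\ref{sec:all}). In Section~\ref{sec:finite} we compute the exact error in~\eqref{BR} for all words with finite defect. In Section~\ref{sec:counter} we answer both questions above in the negative by a single binary word. Section~\ref{sec:values} describes all possible values of the two sides of~\eqref{BR}, and the last section says what remains open.

\section{Preliminaries}

We write $\N=\{0,1,2,\ldots\}$. Let $\A$ be a finite alphabet and $\epsilon$ the empty word. The \emph{reversal} of $w=w_0\cdots w_{n-1}\in\A^*$ is $R(w)=\overline w=w_{n-1}\cdots w_0$, and $w$ is a \emph{palindrome} if $w=\overline w$. For an infinite word $\uu=u_0u_1u_2\cdots$, we denote by $\uu^{(i)}$ its prefix of length $i$ and by $\sigma^p(\uu)$ its suffix $u_pu_{p+1}\cdots$. The \emph{language} of $\uu$ is the set of its finite factors. The word $\uu$ is \emph{recurrent} if each factor occurs in it infinitely often.

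The numbers $\CC_\uu(n)$ and $\PP_\uu(n)$ count the factors and the palindromic factors of length $n$, respectively. A factor $f$ of a word $\uu$ over $\{0,1\}$ is \emph{right special} if both $f0$ and $f1$ are factors. For such a word, $\CC_\uu(n+1)-\CC_\uu(n)$ is the number of right special factors of length $n$.

The \emph{defect} of a finite word $w$ is $|w|+1$ minus the number of its distinct palindromic factors, $\epsilon$ included. The defect of a factor of $w$ is at most $D(w)$, see~\cite{DrJuPi,BHNR}. For an infinite word, $D(\uu)=\sup_i D(\uu^{(i)})$. The sum of a series of integers means the limit of its partial sums in $\Z\cup\{\pm\infty\}$.

Following~\cite{ACLSS}, we call a factor $w$ of $\uu$ \emph{unreflected} if $\overline w$ is not a factor of $\uu$. We denote by $\UU_\uu(n)$ the number of unreflected factors of length $n$. The language is closed under reversal exactly when $\UU_\uu$ is identically zero. The \emph{reflection complexity} $r_\uu(n)$ counts the sets $\{w,\overline w\}$, where $w$ is a factor of length $n$. Clearly, $2r_\uu(n)=\CC_\uu(n)+\PP_\uu(n)+\UU_\uu(n)$. Hence the quantity
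$$
t_\uu(n)=r_\uu(n+1)-r_\uu(n)+1-\PP_\uu(n+1)
$$
satisfies
\begin{equation}\label{tT}
2t_\uu(n)=T_\uu(n)+\UU_\uu(n+1)-\UU_\uu(n).
\end{equation}

We also consider more general symmetries. Let $G$ be a finite group of morphisms and antimorphisms of $\A^*$ containing at least one antimorphism. Each element of $G$ is a permutation of letters, possibly composed with $R$. The \emph{class} of a word $w$ is $[w]=\{\mu(w)\mid\mu\in G\}$. A word is a \emph{$G$-palindrome} if it is fixed by an antimorphism of $G$, and then so is every word of its class. Let $\CC^G_\uu(n)$ be the number of classes of factors of $\uu$ of length $n$; this is the $G$-complexity of~\cite{BlDvPe}. Let $\PP^G_\uu(n)$ be the number of those classes which consist of $G$-palindromes. We put
$$
t^G_\uu(n)=\CC^G_\uu(n+1)-\CC^G_\uu(n)+1-\PP^G_\uu(n+1).
$$

\begin{de}[\cite{PeSt14}]
For a finite word $w$, let $\mathrm{Pal}_G(w)$ be the set of classes of its $G$-palindromic factors, $[\epsilon]$ included. Let $\gamma_G(w)$ be the number of classes of those letters of $w$ which are not $G$-palindromes. The \emph{$G$-defect} is
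$$
D_G(w)=|w|+1-\#\mathrm{Pal}_G(w)-\gamma_G(w),\qquad D_G(\uu)=\sup_i D_G(\uu^{(i)}).
$$
\end{de}

For $G=\{\mathrm{Id},R\}$ we have $D_G=D$ and $t^G_\uu=t_\uu$, and moreover $t_\uu(0)=0$.

\section{Brlek-Reutenauer equality for arbitrary words}\label{sec:all}

\begin{thm}\label{main}
Every infinite word $\uu$ satisfies $t_\uu(n)\ge0$ for all $n\in\N$ and
$$
D(\uu)=\sum_{n=0}^{+\infty}t_\uu(n).
$$
Equivalently, $2D(\uu)=\sum_{n=0}^{+\infty}\bigl(T_\uu(n)+\UU_\uu(n+1)-\UU_\uu(n)\bigr)$.
\end{thm}

By~\eqref{tT}, this is the case $G=\{\mathrm{Id},R\}$ of the next statement, in which the language need not be closed under $G$.

\begin{thm}\label{mainG}
For every group $G$ as above and every infinite word $\uu$, we have $t^G_\uu(n)\ge0$ for all $n\in\N$ and
$$
D_G(\uu)=\sum_{n=1}^{+\infty}t^G_\uu(n).
$$
\end{thm}

The idea is to assign a level to each position of $\uu$ so that $t^G_\uu(n)$ counts the positions of level $n$ at which no new palindrome appears. Counting palindromes by their first occurrences goes back to~\cite{DrJuPi}. In~\cite{BaPeSt13}, such first occurrences are matched with first occurrences of pairs $\{w,\overline w\}$, for words with finite defect and language closed under reversal.

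Let $i\ge1$. A suffix $s$ of $\uu^{(i)}$ is \emph{old} if some word of $[s]$ is a factor of $\uu^{(i-1)}$, and \emph{new} otherwise. The empty suffix is old, the whole word $\uu^{(i)}$ is new, and a suffix of an old suffix is old. The \emph{level} $\ell(i)$ of the index $i$ is the length of the longest old suffix. Thus $0\le\ell(i)<i$, and the new suffixes are exactly those longer than $\ell(i)$. The index $i$ is \emph{defective} if no new suffix of $\uu^{(i)}$ is a $G$-palindrome.

\begin{claim}\label{levels}
Exactly $\CC^G_\uu(n+1)-\CC^G_\uu(n)+1$ indices have level $n$.
\end{claim}

\begin{proof}
Let $n\ge1$. Each class of factors of length $n$ appears as the class of a new suffix of $\uu^{(i)}$ for exactly one $i$. Hence $\CC^G_\uu(n)$ is the number of indices $i\ge n$ with $\ell(i)<n$. The indices $1,\ldots,n-1$ also have level less than $n$. Therefore
$$
\#\{i\ge1\mid\ell(i)<n\}=\CC^G_\uu(n)+n-1,
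$$
and this is true for $n=0$ too. Subtract this formula from the one for $n+1$.
\end{proof}

\begin{claim}\label{shortest}
If a new suffix $s$ of $\uu^{(i)}$ is a $G$-palindrome, then $|s|=\ell(i)+1$.
\end{claim}

\begin{proof}
Write $s=as'$ with $a\in\A$, and let $\Theta\in G$ be an antimorphism fixing $s$. Then $s=\Theta(s')\Theta(a)$, so $\Theta(s')$ is a factor of $\uu^{(i-1)}$. Thus $s'$ is old while $s$ is new.
\end{proof}

\begin{claim}\label{count}
Exactly $t^G_\uu(n)$ defective indices have level $n$.
\end{claim}

\begin{proof}
Each class of $G$-palindromic factors of length $n+1$ appears as the class of a new suffix for exactly one index. By Claim~\ref{shortest}, the indices obtained in this way are precisely the non-defective indices of level $n$. So there are $\PP^G_\uu(n+1)$ of these, and Claim~\ref{levels} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainG}]
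Non-negativity follows from Claim~\ref{count}. By Claim~\ref{shortest}, passing from $\uu^{(i-1)}$ to $\uu^{(i)}$ adds one class to $\mathrm{Pal}_G$ if $i$ is not defective, and none otherwise. Hence the number of defective indices $i\le N$ is $N+1-\#\mathrm{Pal}_G(\uu^{(N)})$.

An index $i$ is defective of level $0$ exactly when the last letter of $\uu^{(i)}$ is new and is not a $G$-palindrome. There are $\gamma_G(\uu^{(N)})$ such indices $i\le N$. Consequently, $D_G(\uu^{(N)})$ counts the defective indices $i\le N$ of positive level, and $D_G(\uu)$ counts all defective indices of positive level. It remains to sort them by level and apply Claim~\ref{count}.
\end{proof}

\begin{rem}
For languages closed under reversal, Theorem~\ref{main} contains the results of~\cite{BaMaPe,BuLuGlZa,BaPeSt13} quoted in the Introduction. In general, it shows that $\uu$ is rich if and only if $\PP_\uu(n+1)=r_\uu(n+1)-r_\uu(n)+1$ for all $n$. The inequality $t^G_\uu(n)\ge0$ sharpens the bound $\CC^G_\uu(n+1)+1\ge\CC^G_\uu(n)$ from~\cite{BlDvPe}.
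\end{rem}

For languages closed under $G$, the theorem can be stated using the ordinary complexities. Let $G^{(2)}$ be the set of involutive antimorphisms in $G$, and let $\PP_\Theta(n)$ count the factors of $\uu$ of length $n$ fixed by $\Theta$. The summands below were shown to be non-negative in~\cite{PeSt13}.

\begin{coro}
Let the language of $\uu$ be closed under $G$, and suppose that distinct antimorphisms of $G$ differ on every letter. Then
$$
\#G\cdot D_G(\uu)=\sum_{n=1}^{+\infty}\Bigl(\CC_\uu(n+1)-\CC_\uu(n)+\#G-\sum_{\Theta\in G^{(2)}}\bigl(\PP_\Theta(n)+\PP_\Theta(n+1)\bigr)\Bigr).
$$
\end{coro}

\begin{proof}
Fix an antimorphism $\Psi\in G$. If a morphism $\mu\in G$ fixes a letter, then $\Psi\mu$ and $\Psi$ agree on that letter, so $\mu=\mathrm{Id}$. Hence the stabilizer of a non-empty word is either trivial or $\{\mathrm{Id},\Theta\}$ with $\Theta\in G^{(2)}$. Put $Q(n)=\sum_{\Theta\in G^{(2)}}\PP_\Theta(n)$. For $n\ge1$ we get
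$$
\#G\cdot\PP^G_\uu(n)=2Q(n)\qquad\text{and}\qquad\#G\cdot\CC^G_\uu(n)=\CC_\uu(n)+Q(n).
$$
The $n$-th summand therefore equals $\#G\cdot t^G_\uu(n)$.
\end{proof}

\section{Brlek-Reutenauer equality for words with finite defect}\label{sec:finite}

We return to classical palindromes and to the original equality. Summing~\eqref{tT} and using Theorem~\ref{main}, we obtain for every infinite word
\begin{equation}\label{partial}
\sum_{n=0}^{N-1}T_\uu(n)=2\sum_{n=0}^{N-1}t_\uu(n)-\UU_\uu(N)\le2D(\uu).
\end{equation}
Denote by $\tau(\uu)$ the least $p$ such that $\sigma^p(\uu)$ is recurrent, with $\tau(\uu)=+\infty$ if there is none.

\begin{thm}\label{finite}
If $D(\uu)$ is finite, then
$$
\sum_{n=0}^{+\infty}T_\uu(n)=2D(\uu)-\tau(\uu).
$$
In particular, a word with finite defect satisfies~\eqref{BR} if and only if it is recurrent, and this happens if and only if its language is closed under reversal.
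\end{thm}

The last equivalence is known, see~\cite[Proposition~4.4]{GlJuWiZa}, and the following claim is a variant of it.

\begin{claim}\label{recurrent}
Let $D(\uu)$ be finite. If $x$ occurs in $\uu$ infinitely often, then so does $\overline x$.
\end{claim}

\begin{proof}
For any $p$, the word $\sigma^p(\uu)$ has finite defect. So each of its sufficiently long prefixes ends in the first occurrence of some palindrome. These palindromes are pairwise distinct, hence their lengths tend to infinity. Infinitely many of the prefixes end in $x$, so one of the palindromes has suffix $x$ and thus prefix $\overline x$. Therefore $\overline x$ occurs in $\sigma^p(\uu)$ for every $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
By~\eqref{partial}, we need to show that $\UU_\uu(N)$ tends to $\tau=\tau(\uu)$. If $\tau$ is finite, Claim~\ref{recurrent} shows that no factor of $\sigma^\tau(\uu)$ is unreflected. Hence $\UU_\uu(N)\le\tau$ for all $N$.

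Now let $p<\tau$. The word $\sigma^p(\uu)$ is not recurrent, so it has a prefix $x$ with finitely many occurrences in $\uu$. By Claim~\ref{recurrent}, $\overline x$ also has finitely many occurrences. If $xy$ is a prefix of $\sigma^p(\uu)$ and $\overline y\,\overline x$ is a factor of $\uu$, then $\overline x$ occurs at a position at least $|y|$. Thus all sufficiently long prefixes of $\sigma^p(\uu)$ are unreflected. The words $\sigma^p(\uu)$ with $p<\tau$ are pairwise distinct, because two equal ones would be periodic and hence recurrent. It follows that $\liminf\UU_\uu(N)\ge\tau$.

We have also shown that $\tau=0$ if and only if $\UU_\uu$ is identically zero, which gives the last assertion.
\end{proof}

\section{Brlek-Reutenauer equality fails for recurrent words}\label{sec:counter}

By Theorem~\ref{finite}, a recurrent word whose language is not closed under reversal has infinite defect. We show that the right-hand side of~\eqref{BR} can nevertheless take any value.

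\begin{thm}\label{counter}
For every $s\in\Z\cup\{-\infty\}$ there is a recurrent word $\uu$ over $\{0,1\}$ containing infinitely many palindromes, with language not closed under reversal, such that
$$
D(\uu)=+\infty\qquad\text{and}\qquad\sum_{n=0}^{+\infty}T_\uu(n)=s.
$$
For $s=0$, the word can be chosen so that $T_\uu(n)=0$ for all $n\in\N$.
\end{thm}

The last word is a counterexample to Problem~1 of~\cite{BaPeSt11}. It is recurrent and not rich, so it also answers the question of~\cite{BuLuGlZa}.

Let us outline the construction. The word $\uu$ passes cyclically through longer and longer powers of $0$, $01$, $1$, and $001$. The four periodic words supply eight palindromes of two consecutive lengths but only four right special factors, so they contribute $-2$ to $T_\uu(n)$. Each finite power adds $1$ to $T_\uu$ on an interval of lengths. We choose the exponents so that these intervals form two chains without gaps or overlaps. Recursions of the shape $W\mapsto WBW$ appear in the examples of~\cite{BuLuGlZa,BaPeSt11}, and our count of special factors follows the method of bispecial factors~\cite{Ca}.

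Fix integers $g\ge4$ and $h\ge1$, and strictly increasing sequences $(a_m)$, $(b_m)$, $(c_m)$, $(d_m)$, $m\in\N$, of positive integers with $d_0>g$. We use auxiliary letters $\lt x$, $x\in\N$, and the morphism $\varphi(\lt x)=0^x1$. Define \emph{blocks} $B_m$ and words $W_m$ by
$$
B_m=\lt{d_m}\lt1^{b_m}\lt g\lt0^{a_m}\lt1^h\lt2^{c_m},\qquad W_0=\epsilon,\qquad W_{m+1}=W_mB_mW_m.
$$
Put $\vv=\lim W_m$ and $\uu=\varphi(\vv)$. The lengths $\lambda_m=|\varphi(W_m)|$ satisfy
\begin{equation}\label{lambda}
\lambda_0=0,\qquad\lambda_{m+1}=2\lambda_m+a_m+2b_m+3c_m+d_m+g+2h+2.
\end{equation}
For every $M\in\N$ we have
\begin{equation}\label{factorization}
\vv=W_MB_{M}W_MB_{M+1}W_MB_{M}W_MB_{M+2}W_M\cdots,
\end{equation}
where $B_M$ alternates with blocks of larger index, and $W_M$ consists of blocks of smaller index. The factors of $\vv$ of length two are
\begin{equation}\label{pairs}
\begin{gathered}
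\lt0\lt0,\quad\lt g\lt0,\quad\lt0\lt1,\quad\lt1\lt1,\quad\lt{d_m}\lt1,\\
\lt1\lt2,\quad\lt2\lt2,\quad\lt1\lt g,\quad\lt2\lt{d_m}\qquad(m\in\N).
\end{gathered}
\end{equation}
The word $\uu$ is recurrent and contains all the palindromes $0^n$. By~\eqref{pairs}, it contains $0011$ but not $1100$. Hence $D(\uu)=+\infty$, and it remains to compute $T_\uu$.

A \emph{fork} is a pair of factors $\lt xz\lt y$ and $\lt{x'}z\lt{y'}$ of $\vv$ with $x\ne x'$ and $y\ne y'$. Its \emph{trace} is the word
$$
0^p1\varphi(z)0^q,\qquad\text{where }p=\min\{x,x'\}\text{ and }q=\min\{y,y'\}.
$$

\begin{claim}\label{forks}
A word containing the letter $1$ is a right special factor of $\uu$ if and only if it is a suffix of the trace of a fork.
\end{claim}

\begin{proof}
A trace is clearly right special, and so are its suffixes. Conversely, let $f=0^k1\varphi(z_0)0^y$ be right special. Then $\vv$ has prefixes $V\lt y$ and $V'\lt{y'}$ with $y'>y$ such that each of $V,V'$ ends in $z_0$ preceded by a letter $\lt x$ with $x\ge k$.

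The words $V$ and $V'$ are distinct and both begin in $\lt{d_0}$. So the left-infinite words $\cdots\lt2\lt2V$ and $\cdots\lt2\lt2V'$ are distinct, and they have a longest common suffix $z$. Since $B_mW_m$ is a factor of $\vv$ for all $m$, so are $\lt2^jV\lt y$ and $\lt2^jV'\lt{y'}$ for all $j$. Thus $z$, together with the adjacent letters, forms a fork, and $f$ is a suffix of its trace.
\end{proof}

\begin{claim}\label{special}
The right special factors of $\uu$ are exactly the suffixes of the words $0^g1$, $0010$, $1(01)^h00$, $010^g$ and, for $m\in\N$, of the words
\begin{align*}
Y_{1,m}&=01(01)^{b_m}0^g1^{a_m+1}, & Y_{2,m}&=0^{d_m}1(01)^{b_m}0,\\
Y_{3,m}&=1^{a_m+1}(01)^h(001)^{c_m}00, & Y_{4,m}&=01(001)^{c_m}\varphi(W_m)0^{d_m}.
\end{align*}
\end{claim}

\begin{proof}
The powers of $0$ are right special and are suffixes of the words $Y_{4,m}$. By Claim~\ref{forks}, it suffices to show that every trace is a suffix of a listed word and that every listed word is a trace. We go through the forks according to $z$.

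\medskip\noindent\emph{Case 1: $z=\epsilon$.} We read the possibilities from~\eqref{pairs}. If $q=0$, then $p\le g$. If $q=1$, then $p\le2$. If $q\ge2$, then $\{x,x'\}=\{1,2\}$, so $p=1$ and $q\in\{2,g\}$. The trace is therefore a suffix of $0^g1$, $0010$, $0100$, or $010^g$, and $0100$ is a suffix of $1(01)^h00$. The words $0^g1$, $0010$, and $010^g$ are the traces of the forks $\{\lt g\lt0,\lt{d_0}\lt1\}$, $\{\lt{d_0}\lt1,\lt2\lt2\}$, and $\{\lt1\lt g,\lt2\lt{d_0}\}$.

\medskip\noindent\emph{Case 2: $z$ contains some $\lt{d_m}$.} Take the largest such $m$ and put $M=m+1$. In~\eqref{factorization}, the letter $\lt{d_m}$ occurs only in the copies of $W_M$, once in each. The word $z$ does not contain the first letter of any block displayed in~\eqref{factorization}. Since $x\ne x'$ and $y\ne y'$, it follows that $z=z'W_M$, where $z'$ is the longest common suffix of two blocks $B_i$ and $B_j$ with $M\le i<j$. Thus $z'=\lt2^{c_i}$ and $p=1$.

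The copy of $W_M$ preceded by $B_j$ is followed by $B_M$. As $y\ne y'$, the other copy is followed by a block of larger index, which forces $i=M$. So $q=d_M$ and the trace is $Y_{4,M}$. This fork exists, since $B_MW_MB_{M+1}$ and $B_{M+1}W_MB_M$ are factors of $\vv$.

\medskip
In the remaining cases, $z$ is non-empty and lies inside a block, after its first letter. By~\eqref{pairs}, $z$ neither begins nor ends in $\lt g$. It does not contain $\lt g\lt0^j\lt1$, because $j$ would determine the block and hence $x$. It is not of the form $\lt0^i\lt1^j$ or $\lt1^i\lt2^j$ with $i,j\ge1$, because these determine $y$ and $x$, respectively. This leaves the following cases, in which $i,j\ge1$.

\medskip\noindent\emph{Case 3: $z=\lt0^j$.} Here $p=q=0$. The trace $1^{j+1}$ is a suffix of $Y_{1,m}$ for large $m$.

\medskip\noindent\emph{Case 4: $z=\lt1^j$.} Here $y,y'\in\{1,2,g\}$, so $q\in\{1,2\}$.

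If $q=2$, then one occurrence of $z$ is a suffix of the run $\lt1^h$ in $\lt0\lt1^h\lt2$. So either $j<h$ and $p\le1$, or $j=h$ and $p=0$. The trace is a suffix of $1(01)^h00$, which is itself the trace of the fork $\{\lt0\lt1^h\lt2,\lt1\lt1^h\lt g\}$.

If $q=1$ and $p\le1$, the trace is a suffix of $Y_{2,m}$ for large $m$. If $q=1$ and $p\ge2$, then $\{x,x'\}=\{d_m,d_{m'}\}$ with $m<m'$. The condition $y\ne y'$ holds exactly when $j=b_m$, and then the trace is $Y_{2,m}$.

\medskip\noindent\emph{Case 5: $z=\lt2^j$.} Here $\{x,x'\}=\{1,2\}$ and $p=1$. If $q=2$, the trace is a suffix of $Y_{3,m}$ for large $m$. Otherwise both occurrences of $z$ end a block. The second paragraph of Case~2 then applies with $M=0$ and yields the trace $Y_{4,0}$.

\medskip\noindent\emph{Case 6: $z=\lt1^i\lt g\lt0^j$ or $z=\lt0^i\lt1^h\lt2^j$.} The position of $z$ within a block is determined, so the two occurrences lie in blocks $B_m$ and $B_{m'}$ with $m<m'$. Both outer runs are longer in $B_{m'}$ than in $B_m$. Hence we get a fork exactly when $z$ covers both of these runs of $B_m$ entirely. For the first form, $p=1$ and $q=0$, and the trace is $Y_{1,m}$. For the second, $p=0$ and $q=2$, and the trace is $Y_{3,m}$.
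\end{proof}

\begin{claim}\label{palindromes}
The palindromic factors of $\uu$ are those of $0^\omega$, $1^\omega$, $(01)^\omega$, $(001)^\omega$, together with $10^g1$ and, for $m\in\N$,
$$
01^{a_m+1}0,\qquad0^k1(01)^{b_m}0^k\ \ (2\le k\le g),\qquad10^{d_m}1,\qquad010^{d_m}10.
$$
\end{claim}

\begin{proof}
All these words occur in $\uu$. A palindromic factor containing $1$ has the form $0^k1\varphi(z)0^k$, where $z$ is a palindrome, $\lt xz\lt y$ is a factor of $\vv$, and $k\le\min\{x,y\}$. By~\eqref{pairs}, no word $\lt i\lt j$ with $i\ne j$ occurs in $\vv$ together with its reversal. So $z$ is empty or a power of a letter.
\begin{itemize}
\item If $z=\lt2^j$ with $j\ge0$, then $k\le2$ and we get a factor of $(001)^\omega$.
\item If $z=\lt0^j$ with $j\ge1$, then either $k=0$, or $k=1$ and $j=a_m$ for some $m$.
\item If $z=\lt1^j$ with $j\ge1$, then either $k\le1$ and we get a factor of $(01)^\omega$, or $x=d_m$, $j=b_m$, and $y=g$ for some $m$.
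\item If $z=\lt g$, then $k=0$. If $z=\lt{d_m}$, then $k\le1$.\qedhere
\end{itemize}
\end{proof}

For $\alpha\in\N$, let $\chi(\alpha)$ be the function on $\N$ equal to $1$ for $n>\alpha$ and to $0$ for $n\le\alpha$. In the sums below, only finitely many terms are non-zero at any given $n$.

\begin{claim}\label{formula}
We have
\begin{align*}
T_\uu={}&-\chi(g+1)-\chi(2h+3)\\
&+\sum_{m\ge0}\bigl(\chi(a_m+3)+\chi(2b_m+2g+1)+\chi(3c_m+4)+\chi(d_m+4)\bigr)\\
&-\sum_{m\ge0}\bigl(\chi(a_m+2b_m+g+3)+\chi(a_m+3c_m+2h+3)\bigr)\\
&-\sum_{m\ge0}\bigl(\chi(2b_m+d_m+2)+\chi(3c_m+d_m+\lambda_m+2)\bigr).
\end{align*}
\end{claim}

\begin{proof}
For each word of Claim~\ref{special}, the table gives a left-infinite periodic word, the length $\alpha$ of their longest common suffix, and the length $\beta$ of the word itself.
$$
\begin{array}{l|r|l|l}
\text{word}&\text{periodic word}&\alpha&\beta\\ \hline
0^g1&\cdots111&1&g+1\\
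Y_{1,m}&\cdots111&a_m+1&a_m+2b_m+g+3\\
0010&\cdots1010&3&4\\
Y_{2,m}&\cdots1010&2b_m+3&2b_m+d_m+2\\
1(01)^h00&\cdots100100&4&2h+3\\
Y_{3,m}&\cdots100100&3c_m+4&a_m+3c_m+2h+3\\
010^g&\cdots000&g&g+2\\
Y_{4,m}&\cdots000&d_m&3c_m+d_m+\lambda_m+2
\end{array}
$$
All suffixes of the four periodic words are right special. Their number is $1,2,3$ for the lengths $n=0,1,2$, and $4$ for $n\ge3$.

Consider the suffixes longer than $\alpha$ of the words in the table. Such a suffix determines the corresponding periodic word, by its last letter if that is $1$ and by its last three letters otherwise. It is not a suffix of any of the four periodic words, and it determines $\alpha$. The values of $\alpha$ belonging to one periodic word are pairwise distinct. So these suffixes are all different, and each word of the table adds $\chi(\alpha)-\chi(\beta)$ to $\CC_\uu(n+1)-\CC_\uu(n)$.

Together, the four periodic words contain $1,2,2,4$ palindromes of lengths $0,1,2,3$. They contain $3$ palindromes of each even length $n\ge4$ and $5$ of each odd length $n\ge5$. Their contribution to $\PP_\uu(n)+\PP_\uu(n+1)$ is thus $3,4,6,7$ for $n=0,1,2,3$, and $8$ for $n\ge4$. Including the constant $2$, the periodic words contribute $-\chi(1)-\chi(3)$ to $T_\uu$.

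Each further palindrome, of length $L$ say, adds $\chi(L-2)-\chi(L)$ to $\PP_\uu(n)+\PP_\uu(n+1)$. By Claim~\ref{palindromes}, these palindromes add in total $\chi(g)-\chi(g+2)$ plus the sum over $m$ of
$$
\chi(a_m+1)-\chi(a_m+3)+\chi(2b_m+3)-\chi(2b_m+2g+1)+\chi(d_m)-\chi(d_m+4).
$$
Substituting into the definition of $T_\uu$ gives the formula.
\end{proof}

We now choose the parameters so that the sums cancel. Let $\theta\in\{0,1\}$. Starting from $a_0$ and $b_0$, we use~\eqref{lambda} together with
\begin{equation}\label{recursion}
\begin{aligned}
3c_m&=a_m+2b_m+g-1,& a_{m+1}&=2b_m+d_m-1+6\theta,\\
d_m&=a_m+3c_m+2h-1,\qquad& 2b_{m+1}&=3c_m+d_m+\lambda_m-2g+1.
\end{aligned}
\end{equation}

\begin{claim}\label{integers}
Let $g\in\{4,7\}$ and $h,a_0,b_0\ge1$, with $a_0$ even and $a_0\equiv b_0\equiv2h+1\pmod3$. Then~\eqref{lambda} and~\eqref{recursion} define strictly increasing sequences of positive integers with $d_0>g$.
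\end{claim}

\begin{proof}
We show by induction that $a_m,b_m,\lambda_m$ are integers satisfying
$$
a_m\equiv b_m\equiv2h+1\pmod3,\qquad\lambda_m\equiv0\pmod3,\qquad a_m+\lambda_m\equiv0\pmod2.
$$
This holds for $m=0$; assume it for $m$. Since $g\equiv1\pmod3$, the number $c_m$ is an integer and $d_m\equiv h\pmod3$. Next,
$$
2b_{m+1}=3a_m+4b_m+2h+\lambda_m-2
$$
is even, so $b_{m+1}$ is an integer, and it exceeds $b_m$. Modulo $3$ we have
$$
a_{m+1}\equiv2(2h+1)+h-1\equiv2h+1,\qquad2b_{m+1}\equiv h-1\equiv2(2h+1),
$$
and $\lambda_{m+1}\equiv h+1+2h+2\equiv0$. Modulo $2$ we have
$$
a_{m+1}+\lambda_{m+1}\equiv a_m+3c_m+g+1=2a_m+2b_m+2g\equiv0.
$$
This completes the induction. Finally, $a_{m+1}>d_m>a_m$, the numbers $c_m$ and $d_m$ increase with $a_m$ and $b_m$, and $d_0>3c_0>g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Take parameters as in Claim~\ref{integers}, first with $\theta=0$. The relations~\eqref{recursion} say that the four arguments in the last two lines of Claim~\ref{formula} are, in order,
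$$
3c_m+4,\qquad d_m+4,\qquad a_{m+1}+3,\qquad2b_{m+1}+2g+1.
$$
Therefore
\begin{equation}\label{final}
T_\uu=\chi(a_0+3)+\chi(2b_0+2g+1)-\chi(g+1)-\chi(2h+3).
\end{equation}
For $g=4$, $h=5$, and $a_0=b_0=2$, this reads $T_\uu=\chi(5)+\chi(13)-\chi(5)-\chi(13)=0$.

In general, \eqref{final} gives $\sum_nT_\uu(n)=2h-g-a_0-2b_0$. Given $s\in\Z$, choose $g\in\{4,7\}$ of the same parity as $s$. Then choose $h\ge1$ so that $2h-g-s$ is a multiple of $6$ and at least $12$. Let $b_0\in\{1,2,3\}$ be congruent to $2h+1$ modulo $3$, and put $a_0=2h-g-s-2b_0$. The assumptions of Claim~\ref{integers} hold, and the sum equals $s$.

For $\theta=1$, the right-hand side of~\eqref{final} acquires the additional term $-\sum_{m\ge1}\bigl(\chi(a_m-3)-\chi(a_m+3)\bigr)$. Each $m$ lowers the sum by $6$, so $\sum_nT_\uu(n)=-\infty$.
\end{proof}

\begin{ex}
For the word with $T_\uu=0$ found above, $(a_0,b_0,c_0,d_0)=(2,2,3,20)$ and $(a_1,b_1,c_1,d_1)=(23,11,16,80)$. It begins with
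$$
0^{20}1(01)^20^41^3(01)^5(001)^3\;\,0^{80}1(01)^{11}0^41^{24}(01)^5(001)^{16}\;\,0^{20}1\cdots.
$$
\end{ex}

\section{Values of the two sides of the equality}\label{sec:values}

The constraints found in Section~\ref{sec:finite} turn out to be the only ones.

\begin{thm}\label{values}
Let $\delta\in\N\cup\{+\infty\}$ and $s\in\Z\cup\{\pm\infty\}$.
\begin{enumerate}
\item An infinite word with $D(\uu)=\delta$ and $\sum_nT_\uu(n)=s$ exists if and only if $s\le2\delta$.
\item A recurrent such word exists if and only if $s=2\delta$ or $\delta=+\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
The conditions are necessary by~\eqref{partial} and Theorem~\ref{finite}. For $\delta=+\infty$ and $s<+\infty$, use Theorem~\ref{counter}. For $\delta=s=+\infty$, take a binary word containing all finite binary words.

Let $\delta$ be finite. We first find a periodic word $\mathbf z$ with defect $\delta$. For $\delta=0$, take $0^\omega$. For $\delta\ge1$, take $\mathbf z=(0^\delta120^\delta21)^\omega$, whose language is closed under reversal and whose least period is $2\delta+4$. Its non-empty palindromes are $1$, $2$, the words $0^n$ with $1\le n\le\delta$, and two palindromes of each length $\delta+2,\delta+4,\ldots$, centred in the two kinds of runs of zeros. For large $N\equiv\delta+1\pmod2$ we thus have $\PP_{\mathbf z}(N)=0$ and $\sum_{n=1}^{N-1}\PP_{\mathbf z}(n)=N+1$. Hence
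$$
\sum_{n=0}^{N-1}T_{\mathbf z}(n)=(2\delta+4)-2+2N-2(N+1)=2\delta,
$$
and $D(\mathbf z)=\delta$ by Theorem~\ref{main}. This settles the case $s=2\delta$.

The defect of a concatenation of two words over disjoint alphabets is the sum of their defects. So for $k\in\N$ the word $3^k\mathbf z$ has defect $\delta$ and $\tau=k$, and Theorem~\ref{finite} gives $s=2\delta-k$. Finally, the word $\mathbf y=aba^2ba^3b\cdots$ is rich~\cite{BuLuGlZa,GlJuWiZa} and has no recurrent suffix. If $w$ is a prefix of $\mathbf z$ with defect $\delta$ and $a,b$ are new letters, then $w\mathbf y$ has defect $\delta$ and $s=-\infty$.
\end{proof}

\section{Open problems}

The equality~\eqref{BR} is now decided for all words with finite defect. For a word with infinite defect, \eqref{partial} and Claim~\ref{count} show that it holds exactly when twice the number of defective indices of level less than $N$ exceeds $\UU_\uu(N)$ by an amount tending to infinity. This is a growth condition, and we do not have a structural description of the words satisfying it. High complexity is sufficient.

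\begin{obs}
If $\lim_{n\to\infty}\frac1n\log\CC_\uu(n)>0$, then both sides of~\eqref{BR} equal $+\infty$.
\end{obs}

\begin{proof}
A palindrome is determined by its length and its first half. Hence $\PP_\uu(n)\le\CC_\uu(\lceil N/2\rceil)$ for $n\le N$, and
$$
\sum_{n=0}^{N-1}T_\uu(n)\ge\CC_\uu(N)-2-2N\,\CC_\uu(\lceil N/2\rceil).
$$
The right-hand side tends to infinity, and~\eqref{partial} gives $D(\uu)=+\infty$.
\end{proof}

{\bf Problem 1}: How fast can the factor complexity of a word with $\sum_nT_\uu(n)=-\infty$ grow?

\medskip

The exponents in Section~\ref{sec:counter} are given by a linear recursion, but we did not obtain the words from a single morphism.

\medskip

{\bf Problem 2}: Is there a recurrent fixed point of a non-trivial morphism which is not rich and for which $T_\uu$ vanishes identically?

\end{document}
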